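# A short proof of Austad's multiplier criterion for quantum metrics on étale groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad gave a Fourier multiplier criterion for a length function on an étale groupoid to define a compact quantum metric space. We deduce it in a few lines from the Arzelà–Ascoli theorem, without his hypothesis that the multipliers be compatible with the metric stratification. We also give a short proof of his theorem on AF groupoids, with an explicit rate of convergence in quantum Gromov–Hausdorff distance.

## 1. Setting

The definitions are those of [A]. Let $G$ be a locally compact Hausdorff étale groupoid whose unit space is a compact metric space $(X,d)$, and write $G_u=s^{-1}(u)$. Let $\ell:G\to[0,\infty)$ be a proper continuous length function. Thus $\ell$ vanishes exactly on $X$, is inversion invariant and subadditive, and has compact balls $\{\ell\le t\}$. Put
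$$\rho(\alpha,\beta)=\max\{d(s(\alpha),s(\beta)),\ d(r(\alpha),r(\beta))\}.$$

Fix a *metric stratification* $\mathcal K$. This is a countable partition of $G$ into open precompact sets, called strata, such that $X$ is a stratum, inversion permutes the strata, and $\rho$ is a metric on each stratum. Let $\operatorname{Lip}(f)$ be the supremum of the $\rho$-Lipschitz constants of $f$ on the strata, and let
$$A=\{f\in C_c(G):\operatorname{Lip}(f)<\infty\}.$$
This is an operator system in $C_r^*(G)$ with unit $1_X$. **Products of functions below are always pointwise**, so the Fourier multiplier $m_\varphi$ is $f\mapsto\varphi f$.

Fix $n\ge1$. For $f\in C_c(G)$ and $u\in X$, consider the matrices
$$\lambda_u(f)=\big[f(\alpha\beta^{-1})\big]_{\alpha,\beta\in G_u},\qquad \delta_u(f)=\big[(\ell(\alpha)-\ell(\beta))^n f(\alpha\beta^{-1})\big]_{\alpha,\beta\in G_u}.$$
The second is the $n$-fold commutator of multiplication by $\ell$ with the first. The reduced norm and Austad's seminorm are
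$$\|f\|=\sup_u\|\lambda_u(f)\|,\qquad L(f)=\max\Big\{\operatorname{Lip}(f),\ \sup_u\|\delta_u(f)\|\Big\}.$$
(In [A] these operators act fibrewise on the completion of $C_c(G)$ in the norm $\sup_u\|\xi|_{G_u}\|_2$. The operator norms are the same: using bump functions on disjoint bisections, any finitely supported vector on $G_u$ extends to an element of $C_c(G)$ of equal norm.)

Let $\|f\|_I$ be the supremum of the sums of $|f|$ over all source fibres and all range fibres. It is finite, since finitely many bisections cover $\operatorname{supp}f$. The Schur test gives $\|f\|\le\|f\|_I$. As $|\ell(\alpha)-\ell(\beta)|\le\ell(\alpha\beta^{-1})$, it also gives $\|\delta_u(f)\|\le\|\ell^nf\|_I$. So $L$ is finite on $A$. From the definitions, $L(1_X)=0$ and $L(f^*)=L(f)$.

An operator system with such a seminorm is a *compact quantum metric space* if $\sup_{L(f)\le1}|\omega(f)-\omega'(f)|$ metrizes the weak\* topology on its states. As in [A], we start from the standard reformulation of this definition.

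**Rieffel's criterion** ([R1, Theorem 1.8], [OR, Proposition 1.3]). *Let $L$ be a $*$-invariant seminorm on an operator system, vanishing at the unit, and let $\sigma$ be any state. Then $L$ defines a compact quantum metric space if and only if $\{f:L(f)\le1,\ \sigma(f)=0\}$ is totally bounded in norm.*

## 2. What was known and what is new

For $\varphi\in C_c(G)$ put
$$e(\varphi)=\sup\{\|f-\varphi f\|:f\in A,\ L(f)\le1\}.$$
Call $\varphi$ *unital* if $\varphi=1$ on $X$. Call it *$\mathcal K$-continuous* if $\operatorname{Lip}(\varphi f)\le C\operatorname{Lip}(f)$ for some $C$ and all $f\in A$.

Austad's main theorem [A, Theorem 3.14] has two parts.

- If $e(\varphi)$ can be made arbitrarily small with $\varphi$ unital and $\mathcal K$-continuous, then $(A,L)$ is a compact quantum metric space.
- The converse holds if some sequence of unital $\mathcal K$-continuous $\varphi_j\in C_c(G)$ tends to $1$ uniformly on compact sets and satisfies $\sup_j\|m_{\varphi_j}\|<\infty$.

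The criterion has since been applied to hyperbolic groups [A2], and the construction has been adapted to twisted transformation groupoids [CJ]. I know of no proof of the criterion other than the original one. We prove the following, which contains both parts.

**Theorem 1.** *Let $n\ge1$ be arbitrary.*

*(a) If $\inf_{\varphi\in C_c(G)}e(\varphi)=0$, then $(A,L)$ is a compact quantum metric space.*

*(b) Suppose $(A,L)$ is a compact quantum metric space. Let $(\varphi_j)$ be a sequence or net of unital functions in $C_c(G)$ that tends to $1$ uniformly on compact sets, with $M=\sup_j\|m_{\varphi_j}\|<\infty$. Then $e(\varphi_j)\to0$.*

The hypothesis of $\mathcal K$-continuity has been dropped, and it is a restrictive one. Each stratum $K$ is compact and open with $\operatorname{Lip}(1_K)=0$, so a $\mathcal K$-continuous function must be constant on every stratum.

The proof in [A] first bounds $L(\varphi f)$ by a multiple of $L(f)$. To do so, it realizes the commutators in $C_r^*(G\ltimes\beta G)$, shows that $\varphi$ is a Fourier–Stieltjes coefficient, and lifts $m_\varphi$ to that algebra using the multiplier theory of groupoid crossed products [A, §2.2, Proposition 3.1, Lemma 3.12]. It then builds finite-dimensional approximations from Lipschitz partitions of unity [A, Lemma 3.13].

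Our proof needs none of these steps, because it never estimates $L(\varphi f)$. We apply Arzelà–Ascoli *before* multiplying by $\varphi$. Part (b) is the same standard argument as in [A].

Section 4 treats Austad's second theorem, on AF groupoids. There, sorting each fibre by length replaces the path-counting estimates of [A] and gives an explicit rate. No result of [A] is assumed anywhere.

## 3. Proof of Theorem 1

We use two inequalities. Since $\|\cdot\|\le\|\cdot\|_I$,
$$\|gh\|\le\|g\|_I\,\sup_{\operatorname{supp}g}|h|\qquad(g\in C_c(G),\ h\in C(G)).\tag{1}$$
The column of $\delta_u(f)$ indexed by $u$ is $(\ell^nf)|_{G_u}$. So, as in [AC] and [A],
$$\sum_{\gamma\in G_u}\ell(\gamma)^{2n}|f(\gamma)|^2\le L(f)^2\qquad(f\in A,\ u\in X).\tag{2}$$

Fix $u_0\in X$. Evaluation at $u_0$ is a vector state of $\lambda_{u_0}$. By Rieffel's criterion, $(A,L)$ is a compact quantum metric space exactly when
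$$B=\{f\in A:L(f)\le1,\ f(u_0)=0\}$$
is totally bounded in norm.

**(a)** The family $B$ is pointwise bounded on $G$. Indeed, for $f\in B$ we have $|f(u)|\le d(u,u_0)$ on $X$, and $|f(\gamma)|\le\ell(\gamma)^{-n}$ off $X$ by (2). It is also equicontinuous, because $|f(\alpha)-f(\beta)|\le\rho(\alpha,\beta)$ on each stratum, the strata are open, and $\rho$ is continuous.

Given $\varepsilon>0$, choose $\varphi\in C_c(G)$ with $e(\varphi)<\varepsilon$. By Arzelà–Ascoli, the restriction of $B$ to the compact set $\operatorname{supp}\varphi$ is totally bounded in the supremum norm. By (1) with $g=\varphi$, the set $\varphi B$ is totally bounded in $C_r^*(G)$. Every element of $B$ lies within $\varepsilon$ of $\varphi B$. Since $\varepsilon$ is arbitrary, $B$ is totally bounded.

**(b)** Since $\varphi_j$ is unital, subtracting $f(u_0)1_X$ from $f$ changes neither $L(f)$ nor $f-\varphi_jf$. So the supremum defining $e(\varphi_j)$ may be taken over $B$. If $F$ is a finite $\varepsilon$-net in $B$, then
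$$e(\varphi_j)\le(1+M)\varepsilon+\max_{g\in F}\|g(1-\varphi_j)\|.$$
The last term tends to $0$ by (1), and $\varepsilon$ is arbitrary. ∎

## 4. AF groupoids

Consider a Bratteli diagram with levels $0,1,2,\dots$ and finitely many sources. Each level has finitely many vertices and edges, and every vertex emits an edge. Let $X$ be the space of infinite paths starting at a source, with any metric $d$ inducing its topology.

Let $H_0=X$. For $k\ge1$, let $H_k$ consist of $X$ and all pairs of paths that start at levels $\le k$ and agree after level $k$. The AF groupoid $G$ is the increasing union of the compact open subgroupoids $H_k$.

Let $p_k$ be the number of paths from the sources to level $k$, so that $1\le p_1\le p_2\le\cdots$. Austad's length function is
$$\ell=0\ \text{ on }X,\qquad \ell=p_k\ \text{ on }H_k\setminus H_{k-1}.$$

If $(p_k)$ is bounded, then $X$ and $G$ are finite. So, whether or not $(p_k)$ is bounded, each ball $\{\ell\le t\}$ equals some $H_k$ with $k=0$ or $p_k\le t$. Thus the balls are compact subgroupoids, and the locally constant function $\ell$ is a proper length function. Since $G$ is principal, the level sets of $\ell$ form a metric stratification. We use it to define $(A,L)$.

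Let $A_m=\{f\in A:f=0\text{ off }H_m\}$, with the restricted seminorm. These are the subsystems of [A, Proposition 4.8]. (A Lipschitz function on $K\cap H_m$ extends by zero to a Lipschitz function on the stratum $K$, since $K\cap H_m$ and $K\setminus H_m$ are disjoint compact sets.) Let $\Delta_m$ be the quantum Gromov–Hausdorff distance between $(A,L)$ and $(A_m,L)$.

**Theorem 2.** *For every $n\ge1$, the pairs $(A,L)$ and $(A_m,L)$ are compact quantum metric spaces. Put*
$$S_m=\sup_{u\in X}\sum_{\gamma\in G_u\setminus H_m}\ell(\gamma)^{-2n}.$$
*Then $\Delta_m\to0$ and $S_m\to0$. Moreover:*

*(i) For every $m$, both $\Delta_m^2$ and $S_m$ are at most $2\,p_{m+1}^{\,1-2n}$.*

*(ii) If $H_m$ is an $\ell$-ball, then $\Delta_m^2\le S_m$.*

The qualitative statements, and (ii) with the weaker exponent $-2$, are [A, Theorem 4.10]. The rate (i) is new. In [A] the inequality in (ii) is stated without restriction on $m$, although the proof there chooses $m$ so that $H_m$ is a ball. Section 5 shows that the unrestricted inequality is false.

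Recall that the quantum Gromov–Hausdorff distance between $(A,L)$ and $(A',L')$ is an infimum over seminorms $N$ on $A\oplus A'$. One requires that $N$ define a compact quantum metric space and have quotients $L$ and $L'$ on self-adjoint parts. The quantity minimized is the Hausdorff distance between the two state spaces inside that of $A\oplus A'$. The following estimate is Rieffel's [R2, Proposition 8.5]; we include the proof.

**Lemma 3.** *Let $(A,L)$ be a compact quantum metric space, $A'\subseteq A$ an operator subsystem, and $\varepsilon>0$. Suppose a $*$-preserving map $P:A\to A'$ satisfies $L(Pa)\le L(a)$ and $\|a-Pa\|\le\varepsilon L(a)$ for all $a$. Then $(A',L)$ is a compact quantum metric space at distance at most $\varepsilon$ from $(A,L)$.*

*Proof.* Put $N(a,b)=\max\{L(a),L(b),\|a-b\|/\varepsilon\}$ and fix a state $\sigma$ of $A$. If $N(a,b)\le1$ and $\sigma(a)=0$, then $|\sigma(b)|\le\varepsilon$, so such pairs form a totally bounded set. By Rieffel's criterion, both $(A\oplus A',N)$ and $(A',L)$ are compact quantum metric spaces. The quotients of $N$ are as required, since $N(a,Pa)=L(a)$ and $N(b,b)=L(b)$.

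Each state $\omega$ of $A$ is within $\varepsilon$ of $\omega|_{A'}$, since $|\omega(a)-\omega(b)|\le\varepsilon N(a,b)$. By Hahn–Banach, every state of $A'$ is such a restriction. ∎

*Proof of Theorem 2.* For $k\ge1$, an $H_k$-class has at most $p_k$ members, since they are distinguished by their segments up to level $k$. Hence, as observed in [A, Lemma 4.7],
$$|G_u\cap\{\ell\le t\}|\le t\qquad(t\ge1).$$
List $G_u\setminus\{u\}$ as $\gamma_1,\gamma_2,\dots$ in order of nondecreasing length. Taking $t=\ell(\gamma_j)$ gives $\ell(\gamma_j)\ge j$. So for every integer $R\ge1$,
$$\tau(R)^2:=\sup_u\sum_{\substack{\gamma\in G_u\\ \ell(\gamma)\ge R}}\ell(\gamma)^{-2n}\le\sum_{j\ge1}\max(j,R)^{-2n}\le R^{1-2n}+\int_R^\infty t^{-2n}\,dt\le2R^{1-2n}.\tag{3}$$

Let $H=\{\ell<R\}$, a compact open subgroupoid. Cauchy–Schwarz and (2), applied to $f$ and $f^*$, give
$$\|f-1_Hf\|\le\|f-1_Hf\|_I\le\tau(R)\,L(f).\tag{4}$$
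Thus $e(1_H)\to0$ as $R\to\infty$. By Theorem 1(a), $(A,L)$ is a compact quantum metric space.

Next we check that $L(1_Hf)\le L(f)$. Since $H$ is a union of strata, $\operatorname{Lip}(1_Hf)\le\operatorname{Lip}(f)$. Since $H$ is a subgroupoid containing $X$, the condition $\alpha\beta^{-1}\in H$ is an equivalence relation on $G_u$. The matrix $\delta_u(1_Hf)$ is the block-diagonal part of $\delta_u(f)$ for this relation, so its norm is no larger.

By (4) and Lemma 3 with $Pf=1_Hf$, the pair $(A_m,L)$ is a compact quantum metric space and
$$\Delta_m\le\tau(R)\qquad\text{whenever }\{\ell<R\}\subseteq H_m.$$
This inclusion always holds for $R=p_{m+1}$, and it also gives $S_m\le\tau(R)^2$. So (3) yields (i). If $H_m$ is a ball, choose $R$ with $H_m=\{\ell<R\}$. Then $\tau(R)^2=S_m$, which yields (ii).

Finally, if $p_m\to\infty$, then $\Delta_m$ and $S_m$ tend to $0$ by (i). Otherwise $G$ is finite, and both vanish for large $m$. ∎

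## 5. The ball hypothesis in (ii) cannot be dropped

Take one vertex at level $0$, joined to vertices $a,b,c$ at level $1$ by $5$, $1$ and $1$ edges. Join $a$ to $a'$, and join both $b$ and $c$ to $b'$, by single edges. Continue from $a'$ and $b'$ along two disjoint rays.

Then $|X|=7$ and $\ell=7$ off $X$. The classes of $G$ have sizes $5,2$, and those of $H_1$ have sizes $5,1,1$. For $n=1$ we get $S_1=1/49$. Let distinct points of $X$ be at distance $\eta$.

If $f\in A_1$ and $L(f)\le1$, then $f$ vanishes somewhere on the stratum $G\setminus X$. Hence all values of $f-f(u_0)1_X$ have modulus at most $\eta$, and its norm is at most $5\eta$. So the state space of $A_1$ has diameter at most $10\eta$.

Now let $g=1_{G\setminus X}$. Then $\operatorname{Lip}(g)=0$ and $\|\delta_u(g)\|=7\sqrt{|G_u|-1}$, so $L(g)=14$. On a five-point fibre, $\lambda_u(g)$ has eigenvalues $4$ and $-1$. So the state space of $A$ has diameter at least $5/14$.

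The Hausdorff distance between two sets is at least half the difference of their diameters. For $\eta<1/140$, therefore,
$$\Delta_1\ge\tfrac5{28}-5\eta>\tfrac17=\sqrt{S_1}.$$
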